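\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm}

\def\Int{\operatorname{Int}}
\def\bord{\partial}
\let\bydef\emph

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\def\rr{\mathbf{R}}
\def\zz{\mathbf{Z}}
\def\calC{\mathcal{C}}

\title{A short construction of a one-ended $3$-manifold without a locally finite toric decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Maillot: there is an irreducible one-ended $3$-manifold, built periodically from two compact pieces, whose canonical tori have no locally finite system of representatives. Our example is a graph manifold to which a single plane has been added. It contains infinitely many pairwise nonhomologous canonical tori, each crossing the same circle exactly once.
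\end{abstract}

\section{Introduction}

We begin by recalling the class $\calC$ of open $3$-manifolds defined by S.~Maillot in~\cite{maillot:oneended}. Manifolds and maps are PL. A member of $\calC$ is specified by the following data:
\begin{itemize}
\item a compact, connected, orientable $3$-manifold $X$ with connected boundary;
\item a compact, connected, orientable $3$-manifold $Y$ with two boundary components $F_-$ and $F_+$;
\item homeomorphisms $f:\bord X\to F_-$ and $g:F_+\to F_-$, the first reversing and the second preserving orientation.
\end{itemize}
The manifold is the infinite chain $X\cup_f Y\cup_g Y\cup_g\cdots$. It is connected and orientable, and has one end.

The decomposition theorems for compact $3$-manifolds break down for open ones. For the prime decomposition, this was discovered by P.~Scott~\cite{scott}. For the toric decomposition of Jaco-Shalen~\cite{js} and Johannson~\cite{joh}, Maillot gave a counterexample with infinitely many ends in~\cite{maillot:examples}, and later one in the class $\calC$~\cite{maillot:oneended}. Our purpose is to give a simpler proof of this last result.

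The statement uses the following notions. A $3$-manifold is \bydef{irreducible} when each of its embedded spheres bounds a ball. Tori are always embedded, and are called \bydef{incompressible} when they are $\pi_1$-injective. An incompressible torus $T$ is \bydef{canonical}, in the sense of Neumann and Swarup~\cite{ns}, when any incompressible torus can be isotoped off $T$.

\begin{defi}
A \bydef{complete family} of canonical tori is a family of pairwise disjoint canonical tori in which every isotopy class of canonical tori is represented.
\end{defi}

\begin{theo}[Maillot~\cite{maillot:oneended}]\label{thm:main}
The class $\calC$ contains a manifold $M_0$ such that:
\begin{enumerate}
\item $M_0$ is irreducible;
\item no complete family of canonical tori in $M_0$ is locally finite.
\end{enumerate}
\end{theo}

We keep Maillot's strategy, which is to find infinitely many pairwise nonisotopic canonical tori \bydef{trapped} by one compact set, meaning that none of them can be isotoped off that set. His manifold is a double branched cover of $\rr^3$ in which the tori are null-homologous, and his proof uses orbifolds, Schubert's winding numbers, equivariant isotopies, least area annuli and PL minimal surfaces. We use a different manifold, for which none of these tools is needed. Its tori are pairwise nonhomologous, as in the many-ended example of~\cite{maillot:examples}, and they all cross one circle exactly once. Thus intersection numbers mod~$2$ both distinguish them and trap them.

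We start from an infinite ladder $N$ of copies of (pair of pants)$\times S^1$. Along each rail the fibers of consecutive pieces do not match, so the tori between them are canonical, as in Waldhausen's graph manifolds~\cite{wald}. A properly embedded line comes in along one rail and leaves along the other, crossing these tori. We obtain $M_0$ by adding a plane at infinity which closes the line into a circle. This operation is a known one: it attaches a \emph{$1$-handle at infinity}~\cite{cg}, a variant of Gompf's end sum~\cite{gompf}. The device of creating a boundary plane by drilling out a ray appears in work of Myers~\cite{myers}.

Section~\ref{sec:graph} deals with $N$. In Section~\ref{sec:man} we add the plane and prove Theorem~\ref{thm:main}.

\section{The graph manifold $N$}\label{sec:graph}

\subsection{Definition of $N$}

Let $P$ be a sphere with three holes and set $E:=P\times S^1$. The circles $\{p\}\times S^1$ are the \bydef{fibers} of $E$. Denote the three boundary tori of $E$ by $\bord_-E$, $\bord_0E$ and $\bord_+E$. Fix a homeomorphism $\phi:\bord_+E\to\bord_-E$ which reverses the boundary orientations and exchanges the two circle factors. In particular, the image of a fiber is not isotopic in $\bord_-E$ to a fiber.

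Take copies $E_1,E_2,\ldots$ of $E$, glue $\bord_+E_n$ to $\bord_-E_{n+1}$ by $\phi$, and set
$$V:=E_1\cup E_2\cup\cdots,\qquad T_n:=E_n\cap E_{n+1}\quad(n\ge1).$$
The boundary of $V$ consists of $\bord_-E_1$ and the tori $\bord_0E_n$. We define $N$ to be the double of $V$ along its whole boundary. The $E_n$'s and their mirror images are the \bydef{blocks} of $N$.

\subsection{First properties of the tori $T_n$}

The boundary tori of $E$ are $\pi_1$-injective in $E$. By van Kampen's theorem, the boundary tori of all blocks, and in particular the $T_n$'s, are therefore incompressible in $N$.

For each $n$, choose a properly embedded arc in $E_n\cup E_{n+1}$ which goes from $\bord_0E_n$ to $\bord_0E_{n+1}$ and crosses $T_n$ once. Its double is a circle $\gamma_n\subset N$. Writing a dot for the intersection number mod~$2$, we have
\begin{equation}\label{eq:dual}
\gamma_n\cdot T_n=1,\qquad \gamma_n\cdot T_m=0\quad\text{for } m\neq n.
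\end{equation}

\subsection{The $T_n$'s are canonical in $N$}

We need two classical facts. The first is the description of annuli in $E$.

\begin{lem}[Waldhausen]\label{lem:annulus}
Let $A\subset E$ be a properly embedded, $\pi_1$-injective annulus which is not boundary-parallel. Then each component of $\bord A$ is isotopic in $\bord E$ to a fiber.
\end{lem}

Indeed, in a compact, orientable, irreducible Seifert manifold, such an annulus is isotopic either to a union of fibers or to a surface transverse to all fibers; see~\cite{wald} or~\cite[Section~1.2]{hatcher}. In the second case $A$ would be a finite cover of $P$, which is impossible since $\chi(P)<0$.

The second fact is the innermost disk argument, which we spell out because it will be used again in Section~\ref{sec:man}. All isotopies below are ambient and compactly supported. A closed surface $S$ is in \bydef{minimal position} with respect to a properly embedded surface $\Sigma$ if it is transverse to $\Sigma$ and, subject to this, the number of circles of $S\cap\Sigma$ is least possible in the isotopy class of $S$.

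\begin{lem}\label{lem:minimal}
Let $Q$ be a $3$-manifold without boundary and let $\Sigma\subset Q$ be a properly embedded two-sided surface. Assume that the components of $\Sigma$ are $\pi_1$-injective and that those of $Q\setminus\Sigma$ are irreducible. Then $Q$ is irreducible. Moreover, if $S\subset Q$ is a sphere or an incompressible torus in minimal position, then:
\begin{enumerate}
\item[(i)] no disk or annulus $A\subset S$ with $A\cap\Sigma=\bord A$ is boundary-parallel in $Q$ cut along $\Sigma$;
\item[(ii)] no circle of $S\cap\Sigma$ is null-homotopic in $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $A$ is parallel to $A'\subset\Sigma$. Push $A'$ through the parallelism region and slightly beyond $A$. This isotopy of $\Sigma$ removes $\bord A$ from $S\cap\Sigma$ and creates no new intersection. Applying the inverse isotopy to $S$ contradicts minimality, which proves~(i).

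A null-homotopic circle of $S\cap\Sigma$ bounds a disk in $S$, because $S$ is $\pi_1$-injective. Passing to an innermost circle, we get a disk $A\subset S$ with $A\cap\Sigma=\bord A$. By $\pi_1$-injectivity again, $\bord A$ bounds a disk $A'\subset\Sigma$. The sphere $A\cup A'$, pushed slightly off $\Sigma$, bounds a ball in $Q\setminus\Sigma$. Hence $A$ is parallel to $A'$, contrary to~(i). This proves~(ii).

By~(ii), a sphere in minimal position misses $\Sigma$, so it bounds a ball.
\end{proof}

\begin{prop}\label{prop:N}
The manifold $N$ is irreducible, and each $T_n$ is canonical in~$N$.
\end{prop}

\begin{proof}
Let $\Sigma$ be the union of the boundaries of the blocks. The interior of a block is covered by $\rr^3$, so it is irreducible by Alexander's theorem. Thus Lemma~\ref{lem:minimal} applies to $(N,\Sigma)$, and $N$ is irreducible.

Let $S$ be an incompressible torus in minimal position with respect to $\Sigma$, and suppose that $S\cap T_n$ contains a circle $c$. By~(ii), $\Sigma$ cuts $S$ into $\pi_1$-injective annuli. The two annuli adjacent to $c$ are properly embedded in $E_n$ and $E_{n+1}$ respectively, and by~(i) neither is boundary-parallel. By Lemma~\ref{lem:annulus}, $c$ is isotopic in $T_n$ both to a fiber of $E_n$ and to a fiber of $E_{n+1}$. This contradicts the choice of $\phi$. Hence $S$ misses $T_n$.
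\end{proof}

\section{The manifold $M_0$}\label{sec:man}

Let $D$ be a closed disk. Choose a tube $D\times[0,1]\subset E$ which meets $\bord E$ exactly in $D\times\{0\}\subset\bord_-E$ and $D\times\{1\}\subset\bord_+E$, and such that $\phi(x,1)=(x,0)$ for $x\in D$. (In the orientable manifold $E/\phi$, take a solid torus neighborhood of a circle crossing the gluing torus once, and cut it open.) The copies of this tube fit together into a tube $D\times[0,\infty)\subset V$, which meets $E_n$ in $D\times[n-1,n]$ and $T_n$ in $D\times\{n\}$.

Regard $[0,\infty]$ as a compact interval, and set
$$\overline V:=V\cup\bigl(\Int D\times[0,\infty]\bigr),\qquad \Pi:=\Int D\times\{\infty\},$$
where the two parts of $\overline V$ are glued along their common open subset $\Int D\times[0,\infty)$. The space $\overline V$ is Hausdorff, because the neighborhood $\Int D\times(n,\infty]$ of $\Pi$ misses $E_1\cup\dots\cup E_n$. Hence it is a $3$-manifold, and its boundary is the disjoint union of $\bord V$ and the plane $\Pi$.

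We define $M_0$ to be the double of $\overline V$. Then $\Pi$ is a properly embedded two-sided plane in $M_0$, and $M_0\setminus\Pi=N$. The double of $\Int D\times[0,\infty]$ is an open solid torus $U=\Int D\times S^1$ in $M_0$. Pick $x_0\in\Int D$ and let $\gamma:=\{x_0\}\times S^1$. This circle meets $T_n$ transversally in the single point $(x_0,n)$, so
\begin{equation}\label{eq:trap}
\gamma\cdot T_n=1\quad\text{for all } n\ge1.
\end{equation}

\begin{lem}\label{lem:canonical}
The manifold $M_0$ is irreducible, and each $T_n$ is canonical in~$M_0$.
\end{lem}

\begin{proof}
We have $M_0=N\cup U$, and $N\cap U=U\setminus\Pi$ is contractible. By van Kampen's theorem $\pi_1M_0=\pi_1N*\zz$, so $T_n$ is incompressible in $M_0$.

Since $N$ is irreducible, Lemma~\ref{lem:minimal} applies to $(M_0,\Pi)$, and $M_0$ is irreducible. Every circle in $\Pi$ is null-homotopic, so by part~(ii) of that lemma any incompressible torus of $M_0$ can be isotoped into $N$. It is incompressible there, and by Proposition~\ref{prop:N} a further isotopy moves it off $T_n$.
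\end{proof}

\begin{lem}\label{lem:class}
The manifold $M_0$ belongs to $\calC$.
\end{lem}

\begin{proof}
Write $\overline V=W\cup H$, where
$$W:=V\setminus\bigl(\Int D\times(1,\infty)\bigr),\qquad H:=\bigl(D\times[1,\infty)\bigr)\cup\Pi.$$
These two submanifolds are closed subsets of $\overline V$. They meet along the plane $\Pi':=(D\times\{1\})\cup(\bord D\times[1,\infty))$, which is a component of $\bord W$. Now $H$ is the ball $D\times[1,\infty]$ with the circle $\bord D\times\{\infty\}$ removed from its boundary. So $H$ is homeomorphic to $\rr^2\times[0,1]$, with boundary planes $\Pi'$ and $\Pi$. In other words, $\overline V$ is $W$ with a collar attached along $\Pi'$. Therefore $\overline V$ is homeomorphic to $W$, and $M_0$ to the double of $W$.

Set $E':=E\setminus(\Int D\times[0,1])$. Then $W=E\cup E'\cup E'\cup\cdots$, where each piece is glued to the next along a one-holed torus by the restriction of $\phi$. Consequently the double of $W$ is $X\cup_fY\cup_gY\cup_g\cdots$, where
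\begin{itemize}
\item $X$ is the double of $E$ along $\bord_-E\cup\bord_0E\cup(D\times\{1\})$;
\item $Y$ is the double of $E'$ along $\bord_0E\cup(\bord D\times[0,1])$;
\item $f$ and $g$ are given by $\phi$ on each half.
\end{itemize}
Both $X$ and $Y$ are compact, connected and orientable. The boundary of $Y$ has two components $F_\pm$, the doubles of the one-holed tori $E'\cap\bord_\pm E$, and $\bord X$ is a copy of $F_+$.

It remains to meet the orientation requirements. The involution $\rho$ exchanging the two halves of $Y$ reverses the orientation of $F_-$ and commutes with $g$. If necessary, replace $f$ by $\rho\circ f$, or $g$ by $\rho\circ g$. This does not change the glued manifold, as one sees by applying $\rho$ to every copy of $Y$ in the first case, and to every second copy in the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:canonical} and~\ref{lem:class}, $M_0$ is an irreducible member of $\calC$ in which the $T_n$'s are canonical. A complete family of canonical tori thus contains, for each $n$, a torus $T'_n$ isotopic to $T_n$. Intersection numbers are invariant under isotopy. Hence the $T'_n$'s are pairwise distinct by~\eqref{eq:dual}, and they all meet the compact set $\gamma$ by~\eqref{eq:trap}. So the family is not locally finite.
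\end{proof}

\begin{thebibliography}{Gom85}

\bibitem[CG19]{cg}
J.~S. Calcut and R.~E. Gompf.
\newblock On uniqueness of end sums and 1-handles at infinity.
\newblock \emph{Algebr. Geom. Topol.} 19 (2019). arXiv:1801.00032.

\bibitem[Gom85]{gompf}
R.~E. Gompf.
\newblock An infinite set of exotic $\rr^4$'s.
\newblock \emph{J. Differential Geom.} 21 (1985), 283--300.

\bibitem[Hat]{hatcher}
A.~Hatcher.
\newblock \emph{Notes on basic 3-manifold topology}.
\newblock Available from the author's web page, Cornell University.

\bibitem[Joh79]{joh}
K.~Johannson.
\newblock \emph{Homotopy equivalences of 3-manifolds with boundaries}.
\newblock Lecture Notes in Math. 761, Springer, 1979.

\bibitem[JS79]{js}
W.~Jaco and P.~Shalen.
\newblock Seifert fibered spaces in 3-manifolds.
\newblock \emph{Mem. Amer. Math. Soc.} 21 (1979), no.~220.

\bibitem[Mai08]{maillot:examples}
S.~Maillot.
\newblock Some open 3-manifolds and 3-orbifolds without locally finite canonical decompositions.
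\newblock \emph{Algebr. Geom. Topol.} 8 (2008). arXiv:0802.1438.

\bibitem[Mai20]{maillot:oneended}
S.~Maillot.
\newblock One-ended 3-manifolds without locally finite toric decompositions.
\newblock arXiv:2011.05015, 2020.

\bibitem[Mye97]{myers}
R.~Myers.
\newblock Attaching boundary planes to irreducible open 3-manifolds.
\newblock \emph{Quart. J. Math. Oxford} 48 (1997). arXiv:math/9605232.

\bibitem[NS97]{ns}
W.~D. Neumann and G.~A. Swarup.
\newblock Canonical decompositions of 3-manifolds.
\newblock \emph{Geom. Topol.} 1 (1997), 21--40.

\bibitem[Sco77]{scott}
P.~Scott.
\newblock Fundamental groups of non-compact 3-manifolds.
\newblock \emph{Proc. London Math. Soc.} 34 (1977), 303--326.

\bibitem[Wal67]{wald}
F.~Waldhausen.
\newblock Eine Klasse von 3-dimensionalen Mannigfaltigkeiten I, II.
\newblock \emph{Invent. Math.} 3 (1967), 308--333, and 4 (1967), 87--117.

\end{thebibliography}

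\end{document}
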